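\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\Rat}{\mathbb{Q}}
\newcommand*{\mincsp}[1]{\textup{\textsc{MinCSP}}\ensuremath{(#1)}}
\newcommand*{\wmincsp}[1]{\textup{\textsc{Weighted MinCSP}}\ensuremath{(#1)}}

\title{A Short Proof of the Parameterized Dichotomy\\
for MinCSP over the Point Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{MinCSP} over the Point Algebra one looks for rational values
that satisfy all but $k$ of a given list of comparisons $x<y$, $x\leq y$,
$x=y$ and $x\neq y$. Osipov, Pilipczuk and Wahlstr\"om proved that, with
parameter $k$, the problem is W[1]-hard when both $\leq$ and $\neq$ are
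allowed, and fixed-parameter tractable, even with weights, when one of them
is forbidden. We give a simpler proof of this dichotomy. The hardness
reduction uses three paths of equalities for each color class of a
\textsc{Multicolored Clique} instance, and each direction is verified in one
paragraph. Its budget is $3k$ instead of $3k^2$, so it also gives a tight
lower bound for \textsc{Directed Symmetric Multicut} under the Exponential
Time Hypothesis. Both tractable cases follow from one short reduction to
\textsc{Boolean MinCSP}.
\end{abstract}

\section{Introduction}

Many separation and transversal problems in graphs ask for a few deletions
that make a system of constraints consistent. For a set of relations
$\Gamma$, the problem $\mincsp{\Gamma}$ asks whether some assignment breaks
at most $k$ of the given constraints over $\Gamma$. Trying all sets of $k$
constraints often solves an instance of size $N$ in time $N^{O(k)}$. The
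question is whether the problem is \emph{fixed-parameter tractable (FPT)},
that is, solvable in time $f(k)\cdot N^{O(1)}$ for a computable $f$.

The \emph{Point Algebra}~\cite{VK} consists of the relations $<$, $\leq$,
$=$ and $\neq$ on $\Rat$. Its subsets express four well-studied problems.
The language $\{<\}$ gives \textsc{Directed Feedback Arc Set}, $\{<,\leq\}$
gives \textsc{Directed Subset Feedback Arc Set (Subset-DFAS)}, and
$\{=,\neq\}$ gives \textsc{Edge Multicut}. These were shown to be FPT
in~\cite{CLLOR}, in~\cite{CCHM} and in~\cite{BDT,MR}, respectively, and flow
augmentation extended the results to weighted instances~\cite{FA1,KMPSW}.
The language $\{\leq,\neq\}$ gives \textsc{Directed Symmetric Multicut
(DSMC)}, for which Eiben, Rambaud and Wahlstr\"om~\cite{ERW} found an FPT
$2$-approximation. Osipov, Pilipczuk and Wahlstr\"om then determined the
complexity of every subset.

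\begin{theorem}[\cite{OPW}]\label{thm:main}
Let $\Gamma\subseteq\{<,\leq,=,\neq\}$, and take $k$ as the parameter.
\begin{enumerate}
  \item $\wmincsp{\Gamma}$ is FPT for $\Gamma\subseteq\{<,\leq,=\}$.
  \item $\wmincsp{\Gamma}$ is FPT for $\Gamma\subseteq\{<,=,\neq\}$.
  \item $\mincsp{\Gamma}$ is W[1]-hard for every other $\Gamma$.
\end{enumerate}
\end{theorem}

\subparagraph*{Our contributions.}
We give a simpler proof of Theorem~\ref{thm:main}. The first two points are
proved in Section~\ref{sec:algorithm}. A language in the third point contains
$\{\leq,\neq\}$, which is treated in Section~\ref{sec:hardness}. The only
earlier proof we know is that of~\cite{OPW}, and ours builds on it as follows
(comparisons refer to its arXiv version).

\textbf{On the hardness side,} the reduction in~\cite{OPW} represents each
color class by a necklace of diamond gadgets, which must be cut in $3k$
evenly spaced places. A separate stretch of the necklace is wired to each of
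the other necklaces, and one has to show that the wiring creates no unwanted
closed walks. We keep two ideas from there: disequalities synchronize the
cuts on a cycle, and the two ends of an uncut segment detect its position.
The new step is to let all cycles pass through the same three variables.
A color class then announces its choice by forcing one variable to a value
common to all classes. Three cuts per class suffice, and the diamonds, the
separate stretches and the analysis of closed walks all disappear.

\textbf{On the algorithmic side,} we take the route used in~\cite{OPW} for
the second point: iterative compression, followed by the theorem of Kim,
Kratsch, Pilipczuk and Wahlstr\"om~\cite{FA3} on \textsc{Boolean MinCSP}.
From~\cite{OPW} we also take the threshold and indicator variables, the
padding of constraints by redundant clauses, and the use of the old
assignment as a fractional part. Locating variables relative to a few
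terminals appears earlier in~\cite{KMPSW,DJOOPS}. What we add is an
intermediate problem, in which only \emph{visibly} broken constraints are
paid for. It has an exact Boolean encoding, and its solutions are repaired
by one argument that never asks which relation a constraint uses. This
replaces the two relation-by-relation correctness proofs in~\cite{OPW}.
It also proves the first point, which~\cite{OPW} derives from the separate
algorithm for weighted \textsc{Subset-DFAS}~\cite{KMPSW}.

The only results we import are the Boolean theorem
(Theorem~\ref{thm:boolean}) and the hardness of \textsc{Multicolored Clique}.
The original proof uses both.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. An instance of $\wmincsp{\Gamma}$ consists of
a set $V$ of variables, a list of constraints that apply relations from
$\Gamma$ to these variables, and integers $k$ and $W$. Each constraint has a
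positive integer weight and is either \emph{soft} or \emph{crisp}. A set of
constraints is \emph{affordable} if it consists of at most $k$ soft
constraints of total weight at most $W$. A \emph{solution} is an assignment
whose broken constraints form an affordable set, and the question is whether
a solution exists. The parameter is $k$ alone. In $\mincsp{\Gamma}$ the
weight condition is dropped.

Crisp constraints are only a convenience: one can be simulated by $k+1$ soft
copies, or by weight $W+1$. A Point Algebra constraint that compares a
variable with itself holds always or never. We remove such constraints at the
outset, paying for those that never hold.

\section{FPT Algorithm for $\mincsp{<,\leq,=}$ and $\mincsp{<,=,\neq}$}
\label{sec:algorithm}

Throughout this section $\Gamma$ is either $\{<,\leq,=\}$ or $\{<,=,\neq\}$,
and $\ell=2k+2$.

\begin{theorem}\label{thm:fpt}
$\wmincsp{\Gamma}$ is FPT.
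\end{theorem}

We first fix the values of at most $\ell$ variables. A Boolean instance then
places all other variables relative to these values, and an old assignment
orders the variables that land in the same gap.

\paragraph*{Compression and Branching}

Iterative compression~\cite{RSV} leads to the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Compressed} $\wmincsp{\Gamma}$\\[4pt]
\begin{tabular}{l p{0.78\textwidth}}
\textsc{Instance}: & An instance of $\wmincsp{\Gamma}$, an assignment
$\gamma:V\to\Rat\cap(0,1)$, a set $U\subseteq V$ containing both variables
of every constraint broken by $\gamma$, and a map $\alpha:U\to[\ell]$.\\
\textsc{Parameter}: & $k$.\\
\textsc{Task}: & Find a solution that extends $\alpha$, if there is one.
\end{tabular}
\end{minipage}}
\end{center}

\begin{proposition}\label{prop:compress}
If the compressed problem is FPT, then so is $\wmincsp{\Gamma}$.
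\end{proposition}
\begin{proof}
Insert the constraints one at a time, maintaining a solution $\gamma$ for
those inserted so far. Only the order of its values matters, so we may keep
them in $\{j/(|V|+1): j\in[|V|]\}$. After the next insertion $\gamma$ breaks
at most $k+1$ constraints. Let $U$ be the set of their variables, so
$|U|\leq\ell$. If the enlarged instance has a solution, then composing it
with an increasing bijection of $\Rat$ gives a solution that maps $U$ into
$[\ell]$. So we solve the compressed problem for each of the at most
$\ell^\ell$ maps $\alpha$. Either this gives the next $\gamma$, or the
enlarged instance, and hence the input, has no solution.
\end{proof}

\paragraph*{Cutting tool: \textsc{Boolean MinCSP}}

A relation $S\subseteq\{0,1\}^r$ is \emph{bijunctive} if it is defined by a
conjunction of clauses with at most two literals each. Its \emph{Gaifman
graph} has vertex set $[r]$, and two coordinates are adjacent if the
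projection of $S$ onto them is not all of $\{0,1\}^2$. A graph is
\emph{$2K_2$-free} if every two vertex-disjoint edges are joined by a third
edge.

\begin{theorem}[{\cite[Theorem~1.2 and the remarks after Theorem~1.3]{FA3}}]
\label{thm:boolean}
Consider instances of \textup{\textsc{Weighted MinCSP}} on the domain
$\{0,1\}$ in which every relation is bijunctive, has arity at most $r$, and
has a $2K_2$-free Gaifman graph. In FPT time with parameter $k+r$ one can
find a solution or report that there is none.\footnote{Search reduces to
decision: make each constraint crisp in turn if the answer stays positive,
then satisfy the crisp constraints by \textsc{2-SAT}. Repeated constraints
are harmless, since a fresh unconstrained argument makes a copy distinct and
preserves $2K_2$-freeness.}
\end{theorem}

\paragraph*{Solving the Compressed Version}

Call the numbers $1,\dots,\ell$ \emph{pivots}. They partition $\Rat$ into
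\emph{cells}: the $\ell$ pivots themselves and $\ell+1$ open intervals. An
assignment $\beta$ \emph{visibly breaks} a constraint on $v$ and $w$ if it
breaks the constraint and $\beta(v),\beta(w)$ do not lie in the same open
cell. The second condition says that the closed interval between $\beta(v)$
and $\beta(w)$ contains a pivot.

A \emph{coarse solution} is an assignment that extends $\alpha$ and whose
visibly broken constraints form an affordable set. Every solution extending
$\alpha$ is a coarse solution. Hence the next two lemmas solve the compressed
problem, and with Proposition~\ref{prop:compress} they prove
Theorem~\ref{thm:fpt}.

\begin{lemma}\label{lem:encode}
In FPT time one can find a coarse solution or report that there is none.
\end{lemma}
\begin{proof}
For each $v\in V$ and each pivot $i$ take two Boolean variables, named after
the statements they stand for. The first is $[v\geq i]$. The second is
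$[v>i]$ if $\Gamma=\{<,\leq,=\}$, and $[v=i]$ if $\Gamma=\{<,=,\neq\}$. We
call these $2\ell$ variables the \emph{bits} of $v$. Placing $v$ in a cell
gives truth values to its bits, the \emph{code} of that cell, and different
cells have different codes. We use the following clauses, each for all $i$
for which its bits exist.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \Gamma=\{<,\leq,=\} & \Gamma=\{<,=,\neq\}\\ \hline
v & [v>i]\to[v\geq i] & [v=i]\to[v\geq i],\quad [v=i]\to\neg[v\geq i+1]\\
  & [v\geq i+1]\to[v>i] & [v\geq i+1]\to[v\geq i]\\ \hline
v<w & [v\geq i]\to[w>i] & [v\geq i]\to[w\geq i],\quad [v\geq i]\to\neg[w=i]\\
v\leq w & [v\geq i]\to[w\geq i],\quad [v>i]\to[w>i] & \\
v\neq w & & [v=i]\to\neg[w=i]\\ \hline
v=w & \multicolumn{2}{c}{\text{each bit of $v$ is equivalent to the
corresponding bit of $w$}}
\end{array}
\]
The clauses in row $v$ say precisely that the bits of $v$ form a code.
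Indeed, they make $[v\geq i]$ true exactly for $i\leq m$, for some
$0\leq m\leq\ell$. If $m=0$, all bits are false, which is the code of the
lowest cell. Otherwise only the second bit at $m$ is left free, and it
chooses between the pivot $m$ and the open cell just above it.

On codes, each remaining row fails precisely when its constraint is visibly
broken. For $v=w$ this means that the cells differ. For the other three it
means that some pivot $i$ satisfies
\[
\underbrace{w\leq i\leq v}_{\text{for } v<w},\qquad\quad
\underbrace{w<i\leq v\ \text{ or }\ w\leq i<v}_{\text{for } v\leq w},
\qquad\quad
\underbrace{v=i=w}_{\text{for } v\neq w}.
\]

Now build a Boolean instance with the same $k$ and $W$. For each $v\in V$,
make every clause of row $v$ a crisp constraint. For each $u\in U$, fix the
bits of $u$ to the code of $\alpha(u)$ by crisp unary constraints. Replace
each original constraint $C=(v\mathrel{R}w)$ by one constraint $C'$ of the
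same weight, crisp if and only if $C$ is: the conjunction of the row of $C$
and of row $v$ (but not row $w$). By the two observations above, the
solutions of this instance are exactly the encodings of coarse solutions.

All relations used are bijunctive and have arity at most $4\ell$. To apply
Theorem~\ref{thm:boolean} it remains to check the Gaifman graph of $C'$, as
the other constraints have arity at most two. Any two sets of the form
$[i,\infty)$, $(i,\infty)$ or $\{i\}$ are nested or disjoint. So for any two
bits of $v$ some pair of values occurs in no code, and the bits of $v$ form a
clique. If $C$ is an equality, the bits of $w$ duplicate them and the graph
is complete. Otherwise every clause of $C'$ has a bit of $v$ as its premise.
Making all bits of $v$ false then satisfies $C'$ whatever the bits of $w$
are, so the bits of $w$ are pairwise non-adjacent. Thus every edge meets the
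clique. In both cases the graph is $2K_2$-free.
\end{proof}

\begin{lemma}\label{lem:repair}
From a coarse solution $\beta$ one can compute, in polynomial time, a
solution that extends $\alpha$.
\end{lemma}
\begin{proof}
Rearrange each open cell according to $\gamma$. That is, let
$\beta'(v)=\beta(v)$ if $\beta(v)$ is a pivot, and $\beta'(v)=i+\gamma(v)$ if
$\beta(v)$ lies in the cell containing $(i,i+1)$, where $0\leq i\leq\ell$.
No variable changes its cell, so $\beta'$ extends $\alpha$.

Suppose $\beta'$ breaks a constraint on $v$ and $w$. If they lay in the same
open cell, then $\gamma$ would break the constraint too. This is impossible,
because then $v$ and $w$ would belong to $U$ and lie on pivots. So they lie
in different cells or on the same pivot. Hence $\beta$ compares them as
$\beta'$ does, and breaks the constraint visibly. It follows that the
constraints broken by $\beta'$ form an affordable set.
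\end{proof}

\section{W[1]-hardness of \textsc{Directed Symmetric Multicut}}
\label{sec:hardness}

In DSMC one deletes at most $k$ arcs of a digraph so that none of the given
vertex pairs stays in one strongly connected component. Read an arc $uv$ as
$u\leq v$, and a given pair $\{s,t\}$ as a crisp constraint $s\neq t$.
An assignment satisfying the remaining arcs is constant on each component, and
numbering the components in topological order gives one that separates all of
them. So DSMC is $\mincsp{\leq,\neq}$ with crisp disequalities, and we work
with assignments throughout.

\begin{theorem}\label{thm:hard}
$\mincsp{\leq,\neq}$ is W[1]-hard, even if all disequalities are crisp. Under
the Exponential Time Hypothesis (ETH), such instances of size $N$ cannot be
solved in time $f(k)\cdot N^{o(k)}$ for any computable $f$.
\end{theorem}

An instance of \textsc{Multicolored Clique} is a graph $G$ whose vertices are
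partitioned into classes $V^i=\{v^i_1,\dots,v^i_n\}$ for $i\in[k]$. It asks
for a clique that meets every class. This problem is W[1]-hard and, under
ETH, has no $f(k)\cdot|V(G)|^{o(k)}$-time
algorithm~\cite[Chapters~13 and~14]{book}. Both claims of the theorem
therefore follow from a polynomial-time reduction with budget $k'=3k$.

A \emph{soft equality} $p=q$ stands for the two soft constraints $p\leq q$
and $q\leq p$. An assignment breaks exactly one of them if $p$ and $q$ get
different values, and neither otherwise.

\paragraph*{Choice gadgets}

Take three variables $c_-$, $c_0$ and $c_+$, the \emph{anchors}, which are
shared by all gadgets. For each $i\in[k]$ join them by three paths of $n$
soft equalities each, with fresh inner variables:
\begin{align*}
x^i_0=x^i_1=\dots=x^i_n &\qquad\text{where $x^i_0$ is $c_-$ and $x^i_n$ is $c_0$,}\\
y^i_0=y^i_1=\dots=y^i_n &\qquad\text{where $y^i_0$ is $c_0$ and $y^i_n$ is $c_+$,}\\
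z^i_0=z^i_1=\dots=z^i_n &\qquad\text{where $z^i_0$ is $c_+$ and $z^i_n$ is $c_-$.}
\end{align*}
Add the crisp constraints
\begin{equation}\label{eq:sync}
x^i_a\neq z^i_a\quad\text{and}\quad y^i_a\neq z^i_a
\qquad\text{for } 0\leq a\leq n.
\end{equation}

\paragraph*{Coordination gadgets}

Take one variable $s_v$ for each vertex $v$ of $G$, and add the crisp
constraints
\begin{align}
x^i_a\leq s_v\leq y^i_{a-1} &\qquad\text{for each vertex } v=v^i_a,
\label{eq:squeeze}\\
s_u\neq s_v &\qquad\text{for all distinct non-adjacent vertices } u,v.
\label{eq:nonedge}
\end{align}
There are no other variables or constraints.

\paragraph*{Directed Symmetric Multicut to Clique}

Consider a solution. By~\eqref{eq:sync} for $a=0$ and $a=n$, the anchors have
three different values, so each of the $3k$ paths contains a broken equality.
As the budget is $3k$, each contains exactly one. In particular, every
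variable on a path has the value of one of the two ends of that path.
Fix $i$, and let $z^i_{a-1}=z^i_a$ be the broken equality of the third path.
Then $z^i_{a-1}$ has the value of $c_+$, and $z^i_a$ has the value of $c_-$.
By~\eqref{eq:sync}, both $y^i_{a-1}$ and $x^i_a$ must have the value of
$c_0$. By~\eqref{eq:squeeze}, so does $s_v$ for $v=v^i_a$. We have found one
vertex in each class such that their variables $s_v$ all have the same value.
By~\eqref{eq:nonedge}, these vertices form a clique.

\paragraph*{Clique to Directed Symmetric Multicut}

Let $\{v^i_{a_i}:i\in[k]\}$ be a clique. Give $c_-,c_0,c_+$ the values
$-1,0,1$, and set
\[
(x^i_a,\,y^i_a,\,z^i_a)=
\begin{cases}
(-1,\,0,\,1) & \text{if } a<a_i,\\
(0,\,1,\,-1) & \text{if } a\geq a_i.
\end{cases}
\]
This agrees with the anchors, satisfies~\eqref{eq:sync}, and breaks one
equality on each path, $3k$ in total. For $v=v^i_a$,
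condition~\eqref{eq:squeeze} confines $s_v$ to $[-1,0]$ if $a<a_i$, to
$\{0\}$ if $a=a_i$, and to $[0,1]$ if $a>a_i$. Set $s_v=0$ for the vertices
of the clique, and give all other variables $s_v$ pairwise different nonzero
values in their intervals. Two of these variables coincide only if both
vertices are in the clique, so~\eqref{eq:nonedge} holds.

This proves Theorem~\ref{thm:hard}, and with Theorem~\ref{thm:fpt} it proves
Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

The two halves of the proof show what goes wrong when $\leq$ and $\neq$ meet.
In Lemma~\ref{lem:encode}, the relation $\leq$ uses the bits $[v>i]$ and the
relation $\neq$ uses the bits $[v=i]$. To use both kinds at once we would
need the clause $[v\geq i]\to[v>i]\lor[v=i]$, which has three literals. It
says that a variable bounded by $i$ from both sides equals $i$, and this is
the inference that~\eqref{eq:squeeze} exploits.

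By Theorem~\ref{thm:hard}, exhaustive search for DSMC is optimal under ETH,
up to a constant factor in the exponent. The reduction relies on a tight
budget, so it does not tell whether the factor $2$ in the FPT approximation
of~\cite{ERW} can be improved.

\begin{thebibliography}{99}

\bibitem{BDT}
N.~Bousquet, J.~Daligault and S.~Thomass\'e.
Multicut is FPT.
\emph{SIAM J. Comput.} 47(1), 2018.

\bibitem{CLLOR}
J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan and I.~Razgon.
A fixed-parameter algorithm for the directed feedback vertex set problem.
\emph{J. ACM} 55(5), 2008.

\bibitem{CCHM}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi and D.~Marx.
Directed subset feedback vertex set is fixed-parameter tractable.
\emph{ACM Trans. Algorithms} 11(4), 2015.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

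\bibitem{DJOOPS}
K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, M.~Pilipczuk and
R.~Sharma.
Parameterized complexity classification for interval constraints.
\emph{IPEC 2023}. arXiv:2305.13889.

\bibitem{ERW}
E.~Eiben, C.~Rambaud and M.~Wahlstr\"om.
On the parameterized complexity of symmetric directed multicut.
\emph{IPEC 2022}. arXiv:2208.09017.

\bibitem{FA1}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlstr\"om.
Flow-augmentation I: Directed graphs.
arXiv:2111.03450. Preliminary version in \emph{STOC 2022}.

\bibitem{FA3}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlstr\"om.
Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by
the number of unsatisfied constraints.
\emph{SODA 2023}. Theorem numbers refer to the full version,
arXiv:2207.07422.

\bibitem{KMPSW}
E.~J. Kim, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, R.~Sharma and M.~Wahlstr\"om.
On weighted graph separation problems and flow-augmentation.
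\emph{SIAM J. Discrete Math.} 38(1), 2024. arXiv:2208.14841.

\bibitem{MR}
D.~Marx and I.~Razgon.
Fixed-parameter tractability of multicut parameterized by the size of the
cutset.
\emph{SIAM J. Comput.} 43(2), 2014.

\bibitem{OPW}
G.~Osipov, M.~Pilipczuk and M.~Wahlstr\"om.
Parameterized complexity of MinCSP over the Point Algebra.
\emph{ESA 2024}, LIPIcs 308, article 93. arXiv:2310.05839.

\bibitem{RSV}
B.~Reed, K.~Smith and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.} 32(4), 2004.

\bibitem{VK}
M.~Vilain and H.~Kautz.
Constraint propagation algorithms for temporal reasoning.
\emph{AAAI 1986}.

\end{thebibliography}
\end{document}
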